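\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\RSE}{\textup{\texttt{ResStringEq}}}
\newcommand{\Dyck}{\textup{\texttt{Dyck}}}
\newcommand{\YES}{\textup{\textsc{yes}}}
\newcommand{\NO}{\textup{\textsc{no}}}
\newcommand{\eps}{\epsilon}
\newcommand{\Hel}{\mathsf{H}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\LCS}{LCS}
\DeclareMathOperator{\del}{del}

\title{Near-Optimal Dependence on the Proximity Parameter in Testing\\ Residual-String Equality and Parenthesis Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

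\begin{document}
\maketitle

\begin{abstract}
Two strings over $\{0,1,*\}$ have the property $\RSE$ if they coincide once their stars are erased, and $\Dyck_m$ is the language of well-nested words over $m\ge2$ types of parentheses. For a constant proximity parameter $\eps$, Strauss and, independently, Jackman, Palit and Raskhodnikova proved that testing either property takes $\Omega(n^{2/5})$ queries, and $\Omega(\sqrt n)$ non-adaptive queries.

We strengthen these lower bounds by polynomial factors in $1/\eps$, and we give matching testers. Up to a factor of $(\log n)^{O(\log\log n)}$, and for every $\eps$ below an absolute constant, the query complexity of $\Dyck_m$ is $\min\{n,\,n^{2/5}\eps^{-6/5}\}$ and the non-adaptive query complexity of both properties is $\min\{n,\sqrt n/\eps\}$. Up to the same factor, the query complexity of $\RSE$ is $n^{2/5}\eps^{-4/5}$ for $\eps\ge n^{-3/14}$. It is $\eps^{-2}n^{o(1)}$ for $n^{-1/2}\le\eps\le n^{-1/3}$, and in between our bounds differ by at most $n^{1/40+o(1)}$. In particular, the two properties have polynomially different complexity. Two rounds of queries suffice for all our testers.
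\end{abstract}

\tableofcontents

\section{Introduction}

An $\eps$-tester for a property of strings~\cite{RS96,GGR98} has query access to a string of length $n$. It must accept if the string has the property, and reject if more than $\eps n$ symbols have to be changed to obtain the property. Its query complexity is a function of both $n$ and $\eps$. We study this function for the languages $\Dyck_m$ of well-nested words over $m$ types of parentheses, and for the following problem of Fischer, Magniez and Starikovskaya.

\begin{definition}[Residual-String Equality~\cite{FMS18,Str26}]
Let $\Res(s)$ be the result of erasing the stars of $s\in\{0,1,*\}^*$. A pair $(s,s')$ of equally long strings belongs to $\RSE$ if $\Res(s)=\Res(s')$. We regard the pair as one string $ss'$ of total length $n$.
\end{definition}

With one type of parentheses the complexity does not depend on $n$~\cite{AKNS01}, and it is $\Theta(\eps^{-2})$~\cite{JPR26}. For $m\ge2$, Parnas, Ron and Rubinfeld~\cite{PRR03} gave a tester with $\widetilde O(n^{2/3}/\eps^3)$ queries and the first polynomial lower bound. The exponent of $n$ was lowered to $2/5+\delta$, for any constant $\delta>0$, in~\cite{FMS18}, where $\RSE$ was also reduced to $\Dyck_2$.

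Recently, Strauss~\cite{Str26} and Jackman, Palit and Raskhodnikova~\cite{JPR26} showed that both problems require $\Omega(n^{2/5})$ queries, and $\Omega(\sqrt n)$ non-adaptive queries, when $\eps$ is a small constant. Strauss also gave adaptive and non-adaptive testers with $(1/\eps)^{O(\log(1/\delta))}n^{2/5+\delta}$ and $(1/\eps)^{O(\log(1/\delta))}n^{1/2+\delta}$ queries. This settles the exponent of $n$, but not that of $1/\eps$. The lower bounds do not grow as $\eps$ decreases, while in the upper bounds the exponent of $1/\eps$ tends to infinity as $\delta\to0$.

\subsection{Our results}

Throughout, $n$ is even and sufficiently large, and $n^{-1/2}\le\eps\le\eps_0$ for a small absolute constant $\eps_0$. Each of our lower bounds is $\Omega(n)$ at $\eps=n^{-1/2}$, so for smaller $\eps$ all the complexities are $\Theta(n)$. We write $\Gamma$ for a factor of the form $(\log n)^{O(\log\log n)}$. All hidden constants are absolute, and the lower bounds allow two-sided error.

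Our first result strengthens the main theorem of~\cite{Str26}.

\begin{theorem}\label{thm:rse}
If $\eps\ge n^{-3/14}$, then $\eps$-testing $\RSE$ requires $\Omega(n^{2/5}\eps^{-4/5})$ queries, and $\Gamma\cdot n^{2/5}\eps^{-4/5}$ queries in two rounds suffice.

If $\eps\le n^{-3/14}$, then it requires $\Omega(n^{5/11}\eps^{-6/11}+\eps^{-2})$ queries, and $n^{o(1)}\cdot(n^{2/5}\eps^{-4/5}+\eps^{-2})$ queries in two rounds suffice.
\end{theorem}

For the $\Dyck$ languages we prove a larger lower bound, which is nearly tight in the whole range.

\begin{theorem}\label{thm:dyck}
For every $m\ge2$, $\eps$-testing $\Dyck_m$ requires $\Omega(n^{2/5}\eps^{-6/5})$ queries, and $\Gamma\cdot n^{2/5}\eps^{-6/5}$ queries in two rounds suffice.
\end{theorem}

The two problems have the same exponent when $\eps$ is constant. By Theorems~\ref{thm:rse} and~\ref{thm:dyck}, however, $\Dyck_2$ is polynomially harder whenever $\eps=n^{-a}$ with $0<a<1/2$. For $a=1/3$, the complexities are $n^{4/5+o(1)}$ and $n^{2/3+o(1)}$.

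\paragraph{The non-adaptive setting.} Without adaptivity this difference disappears.

\begin{theorem}\label{thm:na}
For $\RSE$, and for $\Dyck_m$ with any $m\ge2$, a non-adaptive $\eps$-tester requires $\Omega(\sqrt n/\eps)$ queries, and $\Gamma\cdot\sqrt n/\eps$ queries suffice.
\end{theorem}

\paragraph{What is not settled here.} We do not remove the factor $\Gamma$, and for constant $\eps$ our lower bounds coincide with those of~\cite{Str26,JPR26}. The only exponent that we leave undetermined is that of adaptively testing $\RSE$ for $n^{-1/3}<\eps<n^{-3/14}$. The gap there is largest at $\eps=n^{-5/16}$, where it is $n^{1/40+o(1)}$. We count queries only, and make no claim about running time.

\subsection{Organization}
Section~\ref{sec:overview} outlines the proofs and Section~\ref{sec:prelim} fixes notation. All lower bounds are proved in Section~\ref{sec:lb}. Section~\ref{sec:ub} develops our sampling scheme and applies it to $\RSE$, and Section~\ref{sec:dyck} applies it to the $\Dyck$ languages.

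\section{Technical overview}\label{sec:overview}

\subsection{The lower bounds}

As in~\cite{PRR03,FMS18}, we use random stars to hide the alignment between two copies of a random string. From~\cite{Str26,JPR26} we take the use of mirrored blocks, each with a uniformly random number of non-stars. We make two changes.

\paragraph{Symbols that are expensive to read.} We start from strings of length $N\approx\eps^2n$ and replace each symbol by a gap-majority gadget of length about $\eps^{-2}$. Changing the symbol takes about $1/\eps$ edits, whereas learning it takes about $\eps^{-2}$ queries. Thus $q$ queries are worth $Q=\eps^2q$ symbols. With $M$ blocks the alignment is uncertain by $N/\sqrt M$, and the birthday bound suggests that a tester needs $Q^2\gtrsim N/\sqrt M$.

The number $M$ must exceed the number of blocks that the tester can inspect. In $\RSE$ one query recognizes a star, so $M\approx q$, which gives $q\gtrsim n^{2/5}\eps^{-4/5}$. In $\Dyck_2$ a star can be encoded by a balanced word that looks like any other gadget. Then $M\approx Q$ suffices, which gives $q\gtrsim n^{2/5}\eps^{-6/5}$.

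These bounds do not follow by a generic composition argument, because a tester may learn a little about each of many gadgets. Ben-David and Blais~\cite{BB20} showed that this can be cheaper than reading few gadgets well. As they do, we measure partial information by Hellinger distance.

\paragraph{Content that fades out at the ends.} Near the ends of the strings the alignment is known. The earlier hard instances therefore agree there, and the earlier proofs track the tester's advance from the ends. We instead let the probability of the bit $1$ decay smoothly to zero at the ends. The two strings of a \NO-instance can then be fully independent. On such an instance the blocks remain independent given the tester's view, and there is no advance to track.

\subsection{The testers}

Our testers take a sample, and accept if some string $y$ with the property is compatible with it. If the input $z$ is far from the property, such a $y$ yields a \emph{witness}: two intervals that match in $y$ but not in $z$. Sampling a witness densely enough forces it to contain many smaller witnesses. If one of these is sampled more densely on both sides, we can continue. Eventually we reach a witness that was read entirely, which is impossible.

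This is the birthday recursion of~\cite{FMS18,Str26}, moved from the algorithm into the analysis. Those testers lose a power of $\eps$ at each level of the recursion. To avoid the loss, we multiply the sampling rate of every dyadic interval by an independent heavy-tailed factor, an idea taken from the precision sampling of Andoni, Krauthgamer and Onak~\cite{AKO10}. Errors that are concentrated can be found at a low rate. Errors that are spread over many intervals meet an interval whose rate is high.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Property testing.} Testers err with probability at most $1/3$. A tester works in two rounds if it makes two batches of queries, where the second may depend on the answers to the first. Our testers will have error $o(1)$, and we bound their expected number of queries. Aborting at $100$ times this bound gives a worst-case guarantee.

\paragraph{Edit distance.} We write $\ed(x,y)=|x|+|y|-2\LCS(x,y)$, where $\LCS$ is the length of a longest common subsequence. This metric is subadditive under concatenation. The Hamming distance of $(s,s')$ from $\RSE$ lies between $\frac12\ed(\Res(s),\Res(s'))$ and $\ed(\Res(s),\Res(s'))$. Logarithms are to base $2$. Summing the harmonic series gives the following.

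\begin{fact}\label{fact:harm}
If at most $n$ nonnegative numbers have sum $\Sigma>0$, then for some $P\ge1$ there are $P$ of them that are each at least $\Sigma/(2P\log n)$.
\end{fact}

\paragraph{Statistical distance.} The squared Hellinger distance is $\Hel(\mu,\nu)=1-\sum_x\sqrt{\mu(x)\nu(x)}$. Its square root is a metric. We identify a number in $[0,1]$ with the corresponding Bernoulli distribution. The next two facts are variants of standard ones (cf.~\cite{Jay09} and~\cite{Ess68}), and are proved in Appendix~\ref{app}.

\begin{fact}\label{fact:hel}
Consider two processes that generate a finite sequence step by step. Let $h_t$ be the squared Hellinger distance between their distributions for step $t$, as a function of the history. If $\sum_th_t\le0.01$ with probability at least $0.9$ in the first process, then the two sequences have statistical distance at most $1/4$.
\end{fact}

\begin{fact}\label{fact:anti}
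There is a constant $\eta>0$ with the following property. If $b\ge1$, and $Y_1,\dots,Y_t\in\{0,\dots,b\}$ are independent and each within statistical distance $\eta$ of uniform, then $\max_j\Pr[\sum_iY_i=j]\le O(1/(b\sqrt t))+e^{-\Omega(t)}$.
\end{fact}

\section{Lower bounds}\label{sec:lb}

\subsection{The two distributions}

Let $\gamma>0$ be a small absolute constant, chosen in Claim~\ref{claim:far}. Put $d=\lfloor\gamma/(200\eps)\rfloor$ and $k=d^2$, and let $N$ be the largest power of two with $36Nk\le n$. Thus $k=\Theta(\eps^{-2})$ and $N=\Theta(\eps^2n)$. We choose $\eps_0$ so that $d\ge6$. We may assume that $N$ exceeds any given constant, by increasing $\eps$ by a constant factor if necessary.

A \textsf{hidden pair} consists of a string $u\in\{0,1,*\}^{2N}$ with exactly $N$ non-stars and a string $v\in\{0,1\}^N$. Its $3N$ coordinates are called \textsf{cells}. For $g\in\{0,1\}$, let $W_g$ be a uniformly random string in $\{+,-\}^{2k}$ with exactly $k+gd$ plus signs. We encode the cells using independent copies of these strings.

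\begin{itemize}
\item \emph{For $\RSE$.} A bit $g$ becomes $1^kW_g1^k$, where $+$ is written as $0$ and $-$ as $*$. A star becomes $*^{4k}$. The encodings of $u$ and $v$, padded with stars, form the input pair.
\item \emph{For $\Dyck_m$.} For a type $\tau\in\{0,1\}$, the word $G_\tau(g)$ consists of $2k$ opening parentheses, then $W_g$ with $+$ opening and $-$ closing, then $2k$ closing parentheses, all of type $\tau$. The symbols $0$, $1$ and $*$ become $G_0(1)G_1(0)$, $G_0(0)G_1(1)$ and $G_0(0)G_1(0)$. The input is the encoding of $u$, followed by the mirror image of the encoding of $v$, padded with copies of ``$()$''.
\end{itemize}

\begin{claim}\label{claim:enc}
Let $x=\Res(u)$. If $x=v$, then the encoded input has the property. In general, its Hamming distance from the property is at least $\frac d2(N-\LCS(x,v))$.
\end{claim}

\begin{proof}
For $\RSE$ the first assertion is clear. The first residual string is $U=U_1\cdots U_N$, where $U_j=1^k0^{k+x_jd}1^k$. Cut the second one as $Y=Y_1\cdots Y_N$ so that $\sum_j\ed(U_j,Y_j)=\ed(U,Y)$. Suppose that $\ed(U_j,Y_j)<d$. Then $Y_j$ has fewer than $2k+d$ ones, and it has the subsequence $1^{k-d}01^{k-d}$. If $Y_j$ met two runs of zeros of $Y$, it would contain the $2k$ ones between them and $k-d$ further ones, which is too many. So $Y_j$ meets exactly one run of zeros, and contains all of it. Counting zeros shows that this run encodes the bit $x_j$. Hence $\LCS(x,v)\ge N-\ed(U,Y)/d$, as required.

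For $\Dyck_m$, let $\del(z)$ be the least number of positions of $z$ left uncovered by a non-crossing matching of opening parentheses to later closing parentheses of the same type. The Hamming distance from $\Dyck_m$ is at least $\del(z)/2$. Cancelling an adjacent pair ``$()$'' of one type does not increase $\del$, since its two symbols cannot both be matched elsewhere without a crossing. Cancellations reduce $G_\tau(g)$ to $2gd$ opening parentheses. They reduce the input to opening parentheses spelling $\bar x$, followed by closing ones spelling $\bar v$ backwards, where the bar repeats each letter $2d$ times. This gives the first assertion, and also $\del(z)\ge\ed(\bar x,\bar v)$. Finally, $\LCS(\bar x,\bar v)\le2d\LCS(x,v)$, as one sees by keeping every $(2d)$-th letter of a common subsequence.
\end{proof}

The two distributions are specified by a random set $X\subseteq[2N]$ of size $N$, which holds the non-stars of $u$, and by fixed \textsf{priors} $\tilde a_1,\dots,\tilde a_{2N},a_1,\dots,a_N\in[0,1/4]$. Let $R(i)=|X\cap[i]|$. For $i\in X$, the cells $u_i$ and $v_{R(i)}$ are \textsf{partners}. In both distributions the bits $v_j$ are independent of each other and of $X$, and $\Pr[v_j=1]=a_j$.
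\begin{itemize}
\item In the \YES{} distribution, $u_i=v_{R(i)}$ for $i\in X$.
\item In the \NO{} distribution, each $u_i$ with $i\in X$ is a fresh bit that equals $1$ with probability $\tilde a_i$.
\end{itemize}

\begin{claim}\label{claim:far}
If $a_j\ge1/64$ for at least $N/2$ indices $j$, then a \NO-input is $\eps$-far from the property with probability at least $0.99$.
\end{claim}

\begin{proof}
Fix $u$ and let $g=\lfloor\gamma N\rfloor$. At most $\binom Ng^22^g$ strings $v$ satisfy $\LCS(\Res(u),v)\ge N-g$, and each has probability at most $(63/64)^{N/2}$. For small $\gamma$ the product is $2^{-\Omega(N)}$. For every other $v$, the distance is at least $\gamma dN/2\ge\gamma n/(144d)>\eps n$.
\end{proof}

It is therefore enough to show that the two views of a tester have statistical distance at most $1/4$.

\subsection{The information in a single query}

Fix a tester that makes $q$ queries, and put $Q=q/k$. We give it a stronger oracle, which acts in \textsf{steps} of three kinds. Each step concerns one cell and has a \textsf{weight}. All cells are initially \textsf{closed}.
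\begin{itemize}
\item A \textsf{star step}, of weight $0$, tells whether the cell is a star. It occurs only for $\RSE$, before the first query to the cell.
\item A \textsf{weak step}, of weight $1/k$, reads a new sign of a string $W_g$ in a closed cell.
\item An \textsf{opening step}, of weight $1$, reveals the symbol of the cell, which is \textsf{open} from then on.
\end{itemize}
For a cell $c$, let $\lambda_c$ be the probability of the answers to its weak steps under the symbol $1$, divided by their probability under the symbol $0$. The oracle opens $c$ as soon as $|\ln\lambda_c|\ge1$ or $c$ has had at least $k/4$ weak steps. The tester can answer all other queries, including those to open cells, by itself with its own coins. We fix these coins. There are at most $3q$ steps.

If $t<k/4$ signs of $W_g$ have been read and $r$ of them were plus, the next is plus with probability $(k+gd-r)/(2k-t)$. Hence:
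\begin{equation}\label{eq:weak}
\begin{gathered}
\text{in a weak step, the probability of a plus lies in $[1/3,2/3]$,}\\
\text{and it varies by at most $1/d$ with the symbol of the cell.}
\end{gathered}
\end{equation}
In particular, a weak step changes $\ln\lambda_c$ by at most $3/d$, so $|\ln\lambda_c|\le2$ at all times.

Let $a(c)$ be the prior of the cell $c$, that is, $\tilde a_i$ or $a_j$. We measure what is known about $c$ by
\[
\omega(c)=\begin{cases}(\ln\lambda_c)^2&\text{if $c$ is closed,}\\ 1/a(c)&\text{if $c$ is open and its symbol is $1$,}\\ 1&\text{otherwise.}\end{cases}
\]

\begin{claim}\label{claim:budget}
Consider the \NO{} distribution, conditioned on $X$. Given any history, a step of weight $w$ at $c$ increases $\omega(c)$ by at most $O(w)$ in expectation. The expected total weight of the steps at $c$ is at most $O(1/k)$ times the expected number of queries to $c$.
\end{claim}

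\begin{proof}
Let $\mu_0,\mu_1$ be the distributions of the answer to a weak step under the symbols $0,1$, and let $\mu$ be its actual distribution. By~\eqref{eq:weak}, the expected change of $\ln\lambda_c$ is
\[
\mathrm{KL}(\mu_1\|\mu_0)+\sum_o(\mu(o)-\mu_1(o))\ln\frac{\mu_1(o)}{\mu_0(o)},
\]
which is $O(1/k)$ in absolute value. The square of the change is also $O(1/k)$. So $(\ln\lambda_c)^2$ grows by at most $O(1/k)$ in expectation. An opening step reveals a $1$ with probability at most $e^2a(c)$, so it increases $\omega(c)$ by $O(1)$ in expectation. Finally, the indicator that $c$ is ever opened is at most the final value of $(\ln\lambda_c)^2$ plus $4/k$ times the number of weak steps at $c$.
\end{proof}

We apply Fact~\ref{fact:hel} to the sequence that consists of $X$ followed by the answers to the steps, with \NO{} as the first process. The set $X$ has the same distribution in both processes. Given $X$, star steps and steps at star cells have $h_t=0$.

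\begin{claim}\label{claim:step}
Suppose that step $t$ has weight $w$ and concerns a cell $c$ with partner $c'$, where the two cells are $u_i$ and $v_j$ in some order. Then
\[
h_t\le O(w)\cdot\Big(\big(\sqrt{\tilde a_i}-\sqrt{a_j}\big)^2+\max\{\tilde a_i,a_j\}\cdot\omega(c')\Big).
\]
\end{claim}

\begin{proof}
Let $f_\lambda(a)=\lambda a/(1-a+\lambda a)$. Given $X$ and the history, $c$ holds a $1$ with probability $f_{\lambda_c}(a(c))$ under \NO, and with probability $f_{\lambda_c}(\nu)$ under \YES. Here $\nu=f_{\lambda_{c'}}(a_j)$ if $c'$ is closed, and $\nu$ is the symbol of $c'$ otherwise. (We use the same formula to define the \YES{} process on histories that it cannot reach.)

We have $\Hel(\sin^2\theta,\sin^2\theta')=1-\cos(\theta-\theta')$ for $\theta,\theta'\in[0,\pi/2]$. The map $f_\lambda$ multiplies $\tan\theta$ by $\sqrt\lambda$, which is an $e$-Lipschitz map of $\theta$ when $|\ln\lambda|\le2$. Hence an opening step has $h_t=O(\Hel(a(c),\nu))$. By~\eqref{eq:weak}, a weak step has
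\[
h_t\le O(1/k)\cdot\big(f_{\lambda_c}(a(c))-f_{\lambda_c}(\nu)\big)^2\le O(1/k)\cdot\Hel(a(c),\nu).
\]
Now $\Hel(a(c),\nu)\le2\Hel(a(c),a_j)+2\Hel(a_j,\nu)$. The first term is $O((\sqrt{\tilde a_i}-\sqrt{a_j})^2)$, since priors are at most $1/4$. The distance $\Hel(a_j,\nu)$ is $O(a_j(\ln\lambda_{c'})^2)$ if $c'$ is closed. If $c'$ is open, it is at most $a_j$ when $\nu=0$, and at most $1=a(c')\omega(c')$ when $\nu=1$.
\end{proof}

\subsection{The non-adaptive case}

Let all priors be $1/4$, and let $X=(\sigma,\sigma+N]$ for a uniform $\sigma\in\{0,\dots,N\}$. Suppose that the tester makes $q_i$ queries to the cell $u_i$ and $q'_j$ queries to the cell $v_j$. Order them so that the queries to $v$ come first. By Claim~\ref{claim:step}, the steps in $v$ contribute nothing to $\sum_th_t$. The steps at a non-star cell $u_i$ contribute at most a constant times their total weight times $\omega(v_{R(i)})$.

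Under \NO{} and given $X$, distinct cells evolve independently. Two given cells are partners with probability at most $1/N$. So Claim~\ref{claim:budget} yields
\[
\E\sum_th_t\le\sum_{i,j}O\Big(\frac{q_iq_j'}{k^2N}\Big)=O(Q^2/N).
\]
By Markov's inequality, Fact~\ref{fact:hel} and Claim~\ref{claim:far}, a tester needs $q=\Omega(k\sqrt N)=\Omega(\sqrt n/\eps)$. This holds for both encodings, and proves the lower bound of Theorem~\ref{thm:na}.

\subsection{The adaptive case}

Let $M$ be a power of two with $N^{1/3}\le M\le N/32$.

\paragraph{The stars.} The first $2M$ cells of $u$ alternate between stars and non-stars. For $b=2,4,8,\dots,N/(2M)$, the \textsf{zone} $(bM,2bM]$ is cut into $M$ blocks of length $b$. Each block independently draws a uniform count in $\{0,\dots,b\}$, and consists of that many non-stars followed by stars. For $i\le N$, cell $2N+1-i$ is a star if and only if cell $i$ is not.

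Then $R(2N-i)=N-i+R(i)$ for $i\le N$, so the function $R(i)-i/2$ is symmetric about $N$. Let $D$ be its largest absolute value. The counts have total variance $O(N^2/M)$ and the blocks have length at most $N/M$. By Doob's inequality,
\begin{equation}\label{eq:D}
\E D^2=O(N^2/M).
\end{equation}

\paragraph{The priors.} Write $\|i\|=\min\{i,2N-i\}$, and set
\[
\tilde a_i=\Big(\frac{\max\{0,\|i\|-8M\}}{2N}\Big)^2,\qquad a_j=\tilde a_{2j}.
\]
Since $a_j\ge1/64$ for $N/4\le j\le3N/4$, Claim~\ref{claim:far} applies. If $j=R(i)$, then $|i-2j|\le2D$ and $\|2j\|\le2\|i\|$. Therefore
\begin{equation}\label{eq:priors}
\big|\sqrt{\tilde a_i}-\sqrt{a_j}\big|\le\frac DN,\qquad
\max\{\tilde a_i,a_j\}\le\begin{cases}0&\text{if }\|i\|\le4M,\\ (\|i\|/N)^2&\text{otherwise.}\end{cases}
\end{equation}

Let $\mathcal T_t$ denote the answers to the steps before step $t$, without $X$. Let $J_t$ be the Kullback--Leibler divergence of the distribution of $X$ given $\mathcal T_t$ from the unconditional one, under \NO.

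\begin{claim}\label{claim:hidden}
If $J_t\le\eta^2M$, then under \NO, for all $i$ and $j$,
\[
\max\{\tilde a_i,a_j\}\cdot\Pr[R(i)=j\mid\mathcal T_t]=O(\sqrt M/N).
\]
\end{claim}

\begin{proof}
Under \NO{} and given $X$, the cells are independent, and the distribution of each depends on $X$ only through whether that cell is a star. The likelihood of $\mathcal T_t$ is therefore a product with one factor for each count. So the counts remain independent given $\mathcal T_t$, and $J_t$ is the sum of their divergences. By Pinsker's inequality, in every zone at least $M/2$ counts are within statistical distance $\eta$ of uniform.

By~\eqref{eq:priors} we may assume that $\|i\|>4M$. Take the last zone $(bM,2bM]$ with $2bM\le\|i\|$, so that $b>\|i\|/(4M)$. Then $R(i)$ is the sum of the counts of this zone plus a function of the other counts. By Fact~\ref{fact:anti}, the probability in the claim is at most $O(\sqrt M/\|i\|)+e^{-\Omega(M)}$. Now use~\eqref{eq:priors} and $M\ge N^{1/3}$.
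\end{proof}

\begin{lemma}\label{lem:lb}
Let $I$ be the mutual information, under \NO, between $X$ and the answers to all steps. If $I/M$, $Q/M$ and $Q^2\sqrt M/N$ are below a sufficiently small constant, then the two views have statistical distance at most $1/4$.
\end{lemma}

\begin{proof}
We work under \NO. Let $w_t$ be the weight of step $t$, and let $Z_t=\sum_c\omega(c)$ just before this step. Call step $t$ \textsf{regular} if
\[
w_1+\dots+w_t\le CQ,\qquad Z_t\le CQ,\qquad J_t\le\eta^2M,
\]
where $C$ is a large constant. Regularity is determined by $\mathcal T_t$.

By Claim~\ref{claim:budget}, $\E\sum_tw_t=O(Q)$, and $Z_t$ has expectation $O(Q)$ at every stopping time. So the probability that one of the first two conditions ever fails is $O(1/C)$. By convexity, $J_t$ is a nonnegative submartingale, and its final expectation is $I$. So the probability that the third condition ever fails is at most $I/(\eta^2M)$. Thus all steps are regular with probability at least $0.95$.

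We bound $h_t$ by Claim~\ref{claim:step}. By~\eqref{eq:priors}, its first term contributes $O(QD^2/N^2)$ in total over the regular steps. For the second term, condition on $\mathcal T_t$ and sum over the possible partners $c'$ of the current cell. By Claim~\ref{claim:hidden}, a regular step contributes $O(w_tZ_t\sqrt M/N)$ in expectation. Together with~\eqref{eq:D}, this gives
\[
\E\sum_{t\text{ regular}}h_t=O\Big(\frac QM+\frac{Q^2\sqrt M}N\Big).
\]
The lemma follows from Markov's inequality and Fact~\ref{fact:hel}.
\end{proof}

\begin{proof}[Proof of the lower bound of Theorem~\ref{thm:dyck}]
There are no star steps in this encoding. By~\eqref{eq:weak} a weak step contributes $O(1/k)$ to $I$, and an opening step contributes at most $\ln3$. So $I=O(\E\sum_tw_t)=O(Q)$. With $M=\Theta(N^{2/5})$, Lemma~\ref{lem:lb} shows that a tester needs $Q=\Omega(N^{2/5})$. That is, $q=\Omega(kN^{2/5})=\Omega(n^{2/5}\eps^{-6/5})$.
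\end{proof}

\begin{proof}[Proof of the lower bounds of Theorem~\ref{thm:rse}]
Here we use the trivial bound $I=O(q)$. Let $M$ be the largest power of two that is at most $\min\{(kn)^{2/5},N/32\}$. If $q\le cM$, then $Q^2\sqrt M\le c^2n/k\le72c^2N$. So Lemma~\ref{lem:lb} shows that a tester needs
\begin{equation}\label{eq:rse}
q=\Omega(M)=\Omega\big(\min\{n^{2/5}\eps^{-4/5},\ \eps^2n\}\big).
\end{equation}
For $\eps\ge n^{-3/14}$, the minimum is the first term.

Now let $\eps\le n^{-3/14}$. Let $n'$ be the largest even integer that is at most $(\eps n)^{14/11}$, and put $\sigma=\lfloor n/n'\rfloor$ and $\eps'=2\eps n/n'=\Theta(n'^{-3/14})$. Given an input of length $n'$, place each symbol at a uniform position of its own window of $\sigma$ stars, and pad to length $n$. The residual strings do not change, so $\eps'$-far inputs become $\eps$-far.

A query to a window that has had fewer than $\sigma/2$ unsuccessful queries finds the symbol with probability at most $2/\sigma$. At most $2q/\sigma$ windows receive $\sigma/2$ queries or more. So an $\eps$-tester with $q$ queries can be simulated with $4q/\sigma$ expected queries to the short input. After truncation and a constant number of repetitions, we get an $\eps'$-tester with $O(q/\sigma)$ queries. By~\eqref{eq:rse}, $q=\Omega(\sigma n'^{4/7})=\Omega(n^{5/11}\eps^{-6/11})$.

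The term $\eps^{-2}$ is the usual counting bound. Let $s\in\{0,*\}^{n/2}$ be fixed with $\lfloor n/4\rfloor$ zeros. Let $s'\in\{0,*\}^{n/2}$ be uniformly random with either the same number of zeros or $\lceil3\eps n\rceil$ more. Each of the first $n/16$ queries has $h_t=O(\eps^2)$, and Fact~\ref{fact:hel} applies.
\end{proof}

\section{Testers for \texttt{ResStringEq}}\label{sec:ub}

The first three subsections apply to both properties. We write $z$ for the input and $y$ for another string of the same length, and put $\Lambda=\log^8n$.

\subsection{Witnesses}

Give each symbol a \textsf{value}: $1$ for a bit or an opening parenthesis, $0$ for a star, and $-1$ for a closing parenthesis. For an interval $A$ of positions, let $\Sigma_z(A)$ be the sum of the values of $z$ on $A$, and let $V_z(A)$ be the sum of their absolute values. We say that $y$ \textsf{$\delta$-tracks} $z$ on $A$ if $|\Sigma_y(A')-\Sigma_z(A')|\le\delta$ for all intervals $A'\subseteq A$.

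A \textsf{pair} $\pi=(A,B)$ consists of two disjoint nonempty intervals, with $A$ to the left of $B$. Scanning either interval produces a walk that starts at $0$.
\begin{itemize}
\item For $\RSE$, both intervals are scanned from left to right, and the walk adds the values. The \textsf{label} of a position is its symbol.
\item For $\Dyck_m$, the interval $A$ is scanned from right to left, adding the values, and $B$ from left to right, subtracting them. The label of position $i$ is its type together with the parity of $i$ (in $A$) or of $i+1$ (in $B$).
\end{itemize}
A \textsf{record} is a position at which the walk reaches a new maximum. The \textsf{word} of an interval lists the labels of its records. It is the residual string in the first case, and the sequence of excess parentheses~\cite{PRR03} in the second. For a range of indices $I=(s,t]$, let $A_z(I)$ be the part of $A$ that is scanned after record $s$ of $z$, up to and including record $t$. (Record $0$ is the start.) Its word in $z$ is the subword indexed by $I$.

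Let $e_z(\pi)$ be the edit distance between the words of $A$ and $B$ in $z$, and let $V_z(\pi)=V_z(A)+V_z(B)$. Note that $e_z(\pi)\le V_z(\pi)\le n$. Given $y$, we call $\pi$ a \textsf{witness} if $e_y(\pi)=0<e_z(\pi)$.

\begin{lemma}[trimming]\label{lem:trim}
Let $(A,B)$ be a pair, and suppose that $y$ $\delta$-tracks $z$ on $A$ and on $B$. Let $I_A,I_B$ be equally long ranges in the words of $A,B$ in $z$, whose subwords have edit distance $E>0$, where $E\ge40\delta$. Suppose that moving each of their four endpoints by at most $\delta$ gives ranges $I'_A,I'_B$ whose subwords in $y$ are equal. Then $(A_z(I_A),B_z(I_B))$ contains a witness $\pi'$ with $e_z(\pi')\ge E/2$.
\end{lemma}

\begin{proof}
We may round $\delta$ down to an integer. Remove $2\delta$ indices from both ends of $I'_A$ and $I'_B$, obtaining $I''_A$ and $I''_B$. These are nonempty, since $|I_A|\ge E/2$. Put $\pi'=(A_y(I''_A),B_y(I''_B))$, so that $e_y(\pi')=0$.

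Write $I_A=(s,t]$ and $I''_A=(s',t']$. Both $s'-s$ and $t-t'$ lie in $[\delta,3\delta]$. Let $x$ be the word of $A$ in $z$, let $g$ be its walk, and let $\bar g$ be the running maximum of $g$. The walk in $y$ stays within $\delta$ of $g$. Let $\tau$ and $\tau'$ be the times at which the walk in $y$ first reaches $s'$ and $t'$. Then
\[
s\le s'-\delta\le g(\tau)\le\bar g(\tau)\le s'+\delta\qquad\text{and}\qquad\bar g(\tau')\ge t'-\delta.
\]
When $g$ first reaches $t$, the walk in $y$ is at least $t-\delta\ge t'$, so $\tau'$ is no later. Hence $A_y(I''_A)\subseteq A_z(I_A)$.

In $z$, the word of $A_y(I''_A)$ consists of at most $\bar g(\tau)-g(\tau)\le2\delta$ letters, followed by $x(\bar g(\tau),\bar g(\tau')]$. It is therefore within edit distance $10\delta$ of $x(s,t]$. The same holds for $B$, so $e_z(\pi')\ge E-20\delta$.
\end{proof}

\subsection{Samples and descent}

A \textsf{sample} with probabilities $p_1,\dots,p_n\in(0,1]$ queries each position $i$ independently with probability $p_i$. Let $\widehat\Sigma(A)$ be the sum, over the queried $i\in A$, of the value of $z_i$ divided by $p_i$. Let $p(A)=\min_{i\in A}p_i$. A string $y$ is \textsf{compatible} with the sample if it agrees with all answers and, for every interval $A$,
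\[
|\widehat\Sigma(A)-\Sigma_y(A)|\le10\log n\cdot\Big(\sqrt{V_y(A)/p(A)}+1/p(A)\Big).
\]
By Bernstein's inequality and a union bound, $z$ is compatible with probability at least $1-1/n$.

\begin{claim}\label{claim:track}
Let $y$ and $z$ be compatible, let $A$ be an interval, and let $\delta>0$ and $V\ge\max\{V_z(A),\delta\}$. If $p(A)\ge\min\{1,V\log^5n/\delta^2\}$, then $y$ $\delta$-tracks $z$ on $A$.
\end{claim}

\begin{proof}
Put $p=p(A)$. If $p=1$, then $y=z$ on $A$. Otherwise let $A'\subseteq A$ and $\xi=|\Sigma_y(A')-\Sigma_z(A')|$. For both properties $V_y(A')\le V+\xi$. So $\xi\le20\log n\cdot(\sqrt{(V+\xi)/p}+1/p)$, which gives $\xi=O(\log n\sqrt{V/p}+\log^2n/p)\le\delta$.
\end{proof}

Let $\pi=(A,B)$ be a pair with $V=V_z(\pi)$, and let $S\ge1$ be an integer. We cut $\pi$ as follows. For each $j$ from $0$ to the length of the shorter of its two words in $z$, put $F_j=V_z(A_z((0,j]))+V_z(B_z((0,j]))$. Discard every index $j\ge1$ for which $(F_{j-1},F_j]$ contains a multiple of $V/S$. At most $S$ indices are discarded, and the others form at most $2S$ maximal ranges $I$. Each such range gives a pair $(A_z(I),B_z(I))$ with $V_z\le V/S$.

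Order these pairs by decreasing $e_z$, and choose $P$ to maximize $P$ times the $P$-th value. The first $P$ pairs are the \textsf{$S$-children} of $\pi$. They depend only on $z$, $\pi$ and $S$.

\begin{lemma}[descent]\label{lem:descent}
Let $y$ and $z$ be compatible, and let $\pi$ be a witness with $E=e_z(\pi)$ and $V=V_z(\pi)$. Suppose that $p_i\ge\min\{1,\Lambda S^2V/E^2\}$ throughout $\pi$. Then the number $P$ of $S$-children satisfies $1\le P\le2S$, and every child contains a witness $\pi'$ with
\[
V_z(\pi')\le V/S\qquad\text{and}\qquad e_z(\pi')\ge E/(8P\log n).
\]
Moreover, $\pi'=(A_y(I),B_y(I))$ for a single range $I$.
\end{lemma}

\begin{proof}
A witness cannot have been read entirely. So $\Lambda S^2V/E^2<1$, and in particular $E\ge8S$. By Claim~\ref{claim:track}, $y$ $\delta$-tracks $z$ on $A$ and on $B$ for $\delta=E/(320S\log n)$. The two words are equal in $y$, so their lengths in $z$ differ by at most $2\delta\le E/4$. The discarded indices account for at most $2S\le E/4$ edits. By subadditivity, the values $e_z$ of the ranges sum to at least $E/2$.

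By Fact~\ref{fact:harm}, every child has $e_z\ge E/(4P\log n)\ge40\delta$. Apply Lemma~\ref{lem:trim} to its range. For both $I'_A$ and $I'_B$ take the same range, truncated to the length of the words in $y$.
\end{proof}

\subsection{Cascade sampling}

Let $\ell=\lceil\log n\rceil$. A \textsf{boost} is a random variable $r\in[1,n]$ with $\Pr[r\ge x]=1/(x\ell^2)$ for $1<x\le n$. Its mean is at most $1+1/\ell$. A \textsf{cascade} gives every dyadic interval $T\subseteq[2^\ell]$ an independent boost $r_T$, and sets
\[
\rho(A)=\prod_{T\supseteq A}r_T
\]
for each nonempty interval $A$. Shrinking $A$ cannot decrease $\rho(A)$, and $\E\rho(\{i\})\le(1+1/\ell)^{\ell+1}\le4$.

Let $\langle A\rangle$ be the smallest dyadic interval that contains $A$. Disjoint intervals have distinct $\langle\cdot\rangle$, because $A$ either is a singleton or contains both middle positions of $\langle A\rangle$. If $A'\subseteq A$ and $\langle A'\rangle\ne\langle A\rangle$, then $\rho(A')\ge r_{\langle A'\rangle}\,\rho(A)$.

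A \textsf{cascade sample} with \textsf{base rates} $\beta_1,\dots,\beta_n>0$ draws a fresh cascade $\rho$, and takes a sample with $p_i=\min\{1,\beta_i\rho(\{i\})\}$. It makes at most $4\sum_i\beta_i$ queries in expectation. For $\pi=(A,B)$, put $\beta(\pi)=\min_{i\in A\cup B}\beta_i$ and $\rho(\pi)=\min\{\rho(A),\rho(B)\}$.

\begin{lemma}\label{lem:cascade}
There is $K=(\log n)^{O(\log\log n)}$, with $K\ge\Lambda$, such that the following holds for every $z$ and all base rates. With probability $1-O(1/n)$, the string $z$ is compatible with the cascade sample, and for every compatible $y$ and every witness $\pi$,
\[
\beta(\pi)\rho(\pi)<K\cdot\frac{\sqrt{V_z(\pi)}}{e_z(\pi)}.
\]
\end{lemma}

\begin{proof}
Fix a pair $\pi=(A,B)$ and an integer $S\le n$, and let $(A_1,B_1),\dots,(A_P,B_P)$ be the children, where $P\ge1$. We claim that, except with probability $n^{-10}$,
\begin{equation}\label{eq:boost}
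\text{some child $\pi_j$ has }\rho(\pi_j)\ge\rho(\pi)\sqrt{P/\Lambda}.
\end{equation}
This is trivial if $P\le\Lambda$, so let $P>\Lambda$. The $2P$ dyadic intervals $\langle A_j\rangle,\langle B_j\rangle$ are distinct. For at least $P-2$ indices $j$, we have $\langle A_j\rangle\neq\langle A\rangle$ and $\langle B_j\rangle\neq\langle B\rangle$. For each of these, independently, both boosts are at least $\sqrt{P/\Lambda}$ with probability $\Lambda/(P\ell^4)$. So~\eqref{eq:boost} fails with probability at most $e^{-\Lambda/(2\ell^4)}$. There are at most $n^5$ choices of $\pi$ and $S$. We assume from now on that~\eqref{eq:boost} holds for all of them, and that $z$ is compatible.

Suppose that a compatible $y$ has a witness that violates the lemma. We construct an infinite sequence of witnesses with strictly decreasing $V_z$, which is absurd. Together with the current witness $\pi$ we keep a number $\alpha\le\beta(\pi)\rho(\pi)$. We write $E=e_z(\pi)$, $V=V_z(\pi)$ and $\kappa=\alpha E/\sqrt V$. Initially $\alpha=K\sqrt V/E\ge n^{-1/2}$, so $\kappa=K$. We always have $\alpha<1$, as a witness is not read entirely.

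Assume that $\kappa\ge\Lambda^5$, and take $S=\lceil\Lambda^4\alpha^{-1/2}\rceil\le n$. Then $\Lambda S^2V/E^2=\Lambda S^2\alpha^2/\kappa^2\le\alpha$, so Lemma~\ref{lem:descent} applies. We move to the witness inside the child given by~\eqref{eq:boost}. This divides $V$ by at least $S$, and multiplies $E/\sqrt V$ by at least $\sqrt S/(8P\log n)$.
\begin{itemize}
\item If $P\le\sqrt S/(8\log n)$, we keep $\alpha$. Then $\kappa$ does not decrease.
\item Otherwise we replace $\alpha$ by $\alpha\sqrt{P/\Lambda}$, which is at least $2\alpha^{7/8}$. Since $P\le2S$, this decreases $\kappa$ by a factor of at most $8\sqrt{2\Lambda}\log n\le\Lambda$.
\end{itemize}
As $n^{-1/2}\le\alpha<1$ throughout, the second case occurs at most $t_0=O(\log\log n)$ times. With $K=\Lambda^{t_0+5}$, the assumption $\kappa\ge\Lambda^5$ never fails.
\end{proof}

\subsection{The testers}

\paragraph{The non-adaptive tester.} Take a cascade sample with all base rates equal to $K/(\eps\sqrt n)$, and accept if and only if some $y\in\RSE$ is compatible with it. If $z\in\RSE$, then with high probability $y=z$ qualifies. If $z$ is $\eps$-far and is accepted, then the two halves of the input form a witness with $e_z>\eps n$ and $V_z\le n$. By Lemma~\ref{lem:cascade} this has probability $O(1/n)$. This proves the upper bound of Theorem~\ref{thm:na} for $\RSE$.

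\paragraph{The two-round tester.} A first round aligns the two strings approximately, so that the second can boost corresponding parts of them together. The \textsf{rank} of a position in $y$ is the number of non-stars up to it, within its own half of $y$. Put $\Delta=\lceil n^{4/5}\eps^{2/5}\rceil$. A position of rank $r$ has \textsf{band} $1+\lfloor r/\Delta\rfloor$. For an integer parameter $t\ge1$, let
\[
S=\lceil n^{1/t}\rceil,\qquad\beta=K\Lambda^{3t}\cdot\frac{S^2/\eps+\sqrt\Delta}{\eps n}.
\]

\begin{algorithm}\label{alg:rse}
\leavevmode
\begin{enumerate}
\item Take a sample with all probabilities $\min\{1,\Lambda n/\Delta^2\}$. Choose a compatible $y^*\in\RSE$, and reject if there is none.
\item Draw a cascade $\rho^*$. Let $\beta_i=\beta\sum_j\rho^*(\{j\})$, where $j$ ranges over the elements of $[n]$ within distance $4$ of the band of $i$ in $y^*$. Take a cascade sample with these base rates.
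\item Accept if and only if some $y\in\RSE$ is compatible with both samples.
\end{enumerate}
\end{algorithm}

\paragraph{Query complexity.} The expected number of queries is
\[
O(\Lambda n^2/\Delta^2+\beta n)=O(K\Lambda^{3t})\cdot\big(n^{2/5}\eps^{-4/5}+n^{2/t}\eps^{-2}\big).
\]
If $\eps\ge n^{-3/14}$ we take $t=14$, and the first term dominates. Otherwise we take $t=\lceil\sqrt{\log n}\rceil$. This gives the bounds of Theorem~\ref{thm:rse}.

\paragraph{Correctness.} With probability $1-O(1/n)$, the input is compatible with both samples and the conclusion of Lemma~\ref{lem:cascade} holds. This gives completeness.

For soundness we need one more event. For an interval $A$ in the first half, let $J(A)$ be the interval formed by the bands of its positions in $z$. Consider a pair $\pi=(A,B)$ with one interval in each half and with $V=V_z(\pi)>\Delta$. Put $S_\pi=\min\{S,\lceil V/\Delta\rceil\}$, and suppose that $\pi$ has $P\ge1$ children for the parameter $S_\pi$. Here $F_j=2j$, and consecutive ranges are separated by a multiple of $V/S_\pi\ge\Delta/2$. Hence each band belongs to $O(1)$ of the intervals $J(A_j)$, and $\Omega(P)$ of these intervals are pairwise disjoint. As in the proof of~\eqref{eq:boost}, with probability $1-O(1/n)$ every such pair has a child with
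\begin{equation}\label{eq:band}
\rho^*(J(A_j))\ge\rho^*(J(A))\cdot P/\Lambda.
\end{equation}

Assume all these events, and suppose that $z$ is $\eps$-far and that $y$ is found in Step~3. By Claim~\ref{claim:track}, ranks in $y$ and in $y^*$ are within $\Delta$ of ranks in $z$. Call a witness $(A,B)$ \textsf{aligned} if $A$ and $B$ lie in different halves and, in $y$, equally many non-stars precede them in their halves. In that case, the rank in $y^*$ of any position of $A\cup B$ is within $3\Delta+1$ of the rank in $z$ of some position of $A$. Thus $\beta(\pi)\ge\beta\rho^*(J(A))$.

We construct aligned witnesses such that, after $j\le t$ steps,
\begin{equation}\label{eq:inv}
\rho^*(J(A))\cdot E\ge\eps n/\Lambda^{2j}\qquad\text{and}\qquad E/V\ge\eps/\Lambda^j,
\end{equation}
where $E=e_z(\pi)$ and $V=V_z(\pi)$. For $j=0$ we take the two halves. The conditions~\eqref{eq:inv} imply
\[
\beta(\pi)\ge K\big(S^2V/E^2+\sqrt\Delta/E\big).
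\]
If $V\le\Delta$, this contradicts Lemma~\ref{lem:cascade}. Otherwise Lemma~\ref{lem:descent} applies with $S_\pi$, and we move to the witness inside the child given by~\eqref{eq:band}. It is aligned, and it satisfies~\eqref{eq:inv} for $j+1$, because $P\le2S_\pi$. Each step divides $V$ by at least $S$ or brings it down to at most $\Delta$. So the contradiction is reached within $t$ steps. This completes the proof of Theorem~\ref{thm:rse}.

\section{Extending the testers to the \texttt{Dyck} languages}\label{sec:dyck}

\subsection{Preliminaries}

Let $H(i)=\Sigma_z([i])$ be the height after position $i$, with $H(0)=0$. The \textsf{height matching} of $z$ ignores types. It matches an opening parenthesis at $i$ to the first $j>i$ with $H(j)=H(i-1)$, if there is one. This matching is non-crossing, and it leaves $U=H(n)-2\min H$ positions unmatched.

Consider a pair $A=(i_1,i_2]$, $B=(i_3,i_4]$, and put
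\[
H^+=\min_{[i_2,i_3]}H,\qquad H^-=\min\Big\{H^+,\ \max\big\{\min_{[i_1,i_2]}H,\ \min_{[i_3,i_4]}H\big\}\Big\}.
\]
Record $j$ of $A$ is an opening parenthesis that starts at height $H(i_2)-j$. It exists and is matched into $B$ exactly when this height lies in $[H^-,H^+)$. So the height matching joins, in order, the ranges
\begin{equation}\label{eq:ranges}
(H(i_2)-H^+,\,H(i_2)-H^-]\qquad\text{and}\qquad(H(i_3)-H^+,\,H(i_3)-H^-]
\end{equation}
of the words of $A$ and $B$, and it has no other arcs between $A$ and $B$. Let $E(A,B)$ be the edit distance between these two subwords of $z$.

\begin{claim}\label{claim:start}
Suppose that $y\in\Dyck_m$ $\delta$-tracks $z$ on $(i_1,i_4]$, and that $E(A,B)\ge40\delta>0$. Then $y$ matches some position of $A$ into $B$, and $(A,B)$ contains a witness with $e_z\ge E(A,B)/2$.
\end{claim}

\begin{proof}
The ranges~\eqref{eq:ranges} have length at least $20\delta$. Replacing $z$ by $y$ moves each endpoint by at most $\delta$, so they stay nonempty. In $y$ the two subwords are equal, because matched parentheses have the same type and positions of opposite parity. Apply Lemma~\ref{lem:trim}.
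\end{proof}

Let $b\le2^\ell$ be a power of two, and call the dyadic intervals of length $b$ \textsf{blocks}. (Intervals are truncated at $n$.) As in~\cite{PRR03}, the \textsf{matching graph} of a string joins two distinct blocks if its height matching has an arc between them. This graph is outerplanar, so it has at most $4n/b$ edges.

Let $\mathcal F$ consist of all pairs of distinct blocks, together with the pairs formed by the two halves of a dyadic interval of length at most $b$. For any positions $i<j$, exactly one $(A,B)\in\mathcal F$ has $i\in A$ and $j\in B$.

\begin{claim}\label{claim:dist}
The Hamming distance of $z$ from $\Dyck_m$ is at most $U+\sum_{(A,B)\in\mathcal F}E(A,B)$.
\end{claim}

\begin{proof}
The arcs of the height matching form a forest under nesting. An arc nested between two arcs from $A$ to $B$ also goes from $A$ to $B$. So $\mathcal F$ partitions the forest into vertical paths. For any two of these paths, the outermost arc of one of them encloses no position of the other. We may therefore rematch each path by an optimal alignment of its two subwords, and the result is still non-crossing. It leaves $U+\sum E(A,B)$ positions unmatched.

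Every new arc joins parentheses of the same type. By the choice of labels, it also encloses an even number of positions. Group the unmatched positions by their innermost enclosing arc, with one more group for those that have none. Every group has even size. Overwriting each group with $()()\cdots()$ gives a word of $\Dyck_m$.
\end{proof}

\subsection{The tester}

Put $\delta_0=\eps b/\Lambda$ and $\beta=K\Lambda^2\sqrt b/(\eps n)$.

\begin{algorithm}\label{alg:dyck}
\leavevmode
\begin{enumerate}
\item Take a sample with all probabilities $\min\{1,\Lambda n/\delta_0^2\}$. Choose a compatible $y^*\in\Dyck_m$, and reject if there is none.
\item Give every edge $f$ of the matching graph of $y^*$ an independent boost $r_f$. Let $\beta_i=\beta\cdot(1+\sum_fr_f)$, where $f$ ranges over the edges at the block of $i$. Take a cascade sample with these base rates.
\item Accept if and only if some $y\in\Dyck_m$ is compatible with both samples.
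\end{enumerate}
\end{algorithm}

\paragraph{Query complexity.} There are at most $4n/b$ edges, and each affects at most $2b$ positions. So $\E\sum_i\beta_i=O(\beta n)$, and the expected number of queries is
\[
\Gamma\cdot\Big(\frac{n^2}{\eps^2b^2}+\frac{\sqrt b}\eps\Big).
\]
Since $\eps\ge n^{-1/2}$, we may take $b=\Theta(n^{4/5}\eps^{-2/5})$. This gives $\Gamma\cdot n^{2/5}\eps^{-6/5}$.

If instead $b=2^\ell$, then there is one block and there are no edges. The queries of Step~2 then do not depend on Step~1, so the tester is non-adaptive. It makes $\Gamma\cdot(\eps^{-2}+\sqrt n/\eps)$ queries, and the second term dominates.

\paragraph{Correctness.} With probability $1-O(1/n)$, the input is compatible with both samples and the conclusion of Lemma~\ref{lem:cascade} holds. This gives completeness.

Let $z$ be $\eps$-far. Call a member of $\mathcal F$ \textsf{relevant} if $E(A,B)>0$, unless it is a pair of blocks with $E(A,B)<40\delta_0$. Condition on a first sample with which $z$ is compatible and for which $y^*$ exists. By Claim~\ref{claim:track}, every string compatible with this sample $\delta_0$-tracks $z$ on $[n]$. Applied to $y^*$, this gives $U\le3\delta_0\le\eps n/2$. The irrelevant members contribute at most $(4n/b)\cdot40\delta_0\le\eps n/4$ to the sum in Claim~\ref{claim:dist}. So the relevant members, of which there are at most $n$, contribute at least $\eps n/4$. By Fact~\ref{fact:harm}, for some $P$ there are $P$ relevant members with
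\[
E(A,B)\ge E_0,\qquad\text{where }E_0=\frac{\eps n}{8P\log n}.
\]

Every relevant member has a boost of its own. For the halves of a dyadic interval $T$, it is $r_T$. A relevant pair of blocks is an edge $f$ of the matching graph of $y^*$, by Claim~\ref{claim:start}, and its boost is $r_f$. Except with probability $e^{-\Lambda/\ell^2}$, one of the $P$ members has a boost of at least $P/\Lambda$. This member $\pi$ satisfies
\[
\beta(\pi)\rho(\pi)\ge\beta P/\Lambda\ge4K\sqrt b/E_0.
\]

Suppose that $y$ is found in Step~3. If $\pi$ is a pair of blocks, Claim~\ref{claim:start} applies to $y$ with $\delta=\delta_0$. If $\pi$ consists of the halves of $T$, then in the second sample
\[
p(T)\ge\min\{1,4K\sqrt b/E_0\}\ge\min\{1,16K^2b/E_0^2\}.
\]
By Claim~\ref{claim:track}, we may then apply Claim~\ref{claim:start} with $\delta=E_0/40$.

In both cases $\pi$ contains a witness $\pi'$ with $e_z(\pi')\ge E_0/2$ and $V_z(\pi')\le2b$. Hence
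\[
\beta(\pi')\rho(\pi')\ge4K\sqrt b/E_0>K\sqrt{V_z(\pi')}/e_z(\pi'),
\]
contrary to Lemma~\ref{lem:cascade}. So $z$ is accepted with probability $O(1/n)$. This completes the proofs of Theorems~\ref{thm:dyck} and~\ref{thm:na}.

\begin{thebibliography}{AKNS01}

\bibitem[AKNS01]{AKNS01} N.~Alon, M.~Krivelevich, I.~Newman, and M.~Szegedy. Regular languages are testable with a constant number of queries. \emph{SIAM J. Comput.} 30(6), 2001.

\bibitem[AKO10]{AKO10} A.~Andoni, R.~Krauthgamer, and K.~Onak. Polylogarithmic approximation for edit distance and the asymmetric query complexity. \emph{FOCS}, 2010.

\bibitem[BB20]{BB20} S.~Ben-David and E.~Blais. A tight composition theorem for the randomized query complexity of partial functions. \emph{FOCS}, 2020. arXiv:2002.10809.

\bibitem[Ess68]{Ess68} C.-G.~Esseen. On the concentration function of a sum of independent random variables. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 9, 1968.

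\bibitem[FMS18]{FMS18} E.~Fischer, F.~Magniez, and T.~Starikovskaya. Improved bounds for testing Dyck languages. \emph{SODA}, 2018. arXiv:1707.06606.

\bibitem[GGR98]{GGR98} O.~Goldreich, S.~Goldwasser, and D.~Ron. Property testing and its connection to learning and approximation. \emph{J. ACM} 45(4), 1998.

\bibitem[Jay09]{Jay09} T.~S.~Jayram. Hellinger strikes back: A note on the multi-party information complexity of AND. \emph{APPROX--RANDOM}, 2009.

\bibitem[JPR26]{JPR26} T.~Jackman, D.~Palit, and S.~Raskhodnikova. Query complexity of testing structured parenthesis languages. arXiv:2609.37431, 2026. To appear in \emph{SODA} 2027.

\bibitem[PRR03]{PRR03} M.~Parnas, D.~Ron, and R.~Rubinfeld. Testing membership in parenthesis languages. \emph{Random Structures \& Algorithms} 22(1), 2003.

\bibitem[RS96]{RS96} R.~Rubinfeld and M.~Sudan. Robust characterizations of polynomials with applications to program testing. \emph{SIAM J. Comput.} 25(2), 1996.

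\bibitem[Str26]{Str26} H.~Strauss. Near-optimal bounds for testing residual-string equality and parenthesis languages. arXiv:2609.35746, 2026.

\end{thebibliography}

\appendix

\section{Proofs of Facts~\ref{fact:hel} and~\ref{fact:anti}}\label{app}

\begin{proof}[Proof of Fact~\ref{fact:hel}]
Let $\mu$ and $\nu$ be the distributions of the two sequences. Define a third process, with distribution $\nu'$. At step $t$ it follows the second process if $h_1+\dots+h_t\le0.01$, and the first process otherwise. Along every sequence, its one-step distances from the first process sum to at most $0.01$. Backward induction, using $(1-h)(1-h')\ge1-h-h'$, gives $\sum_x\sqrt{\mu(x)\nu'(x)}\ge0.99$. So $\mu$ and $\nu'$ have statistical distance at most $\sqrt{0.02}$.

On the set $\mathcal G$ of sequences with $\sum_th_t\le0.01$, the measures $\nu$ and $\nu'$ agree. Hence every event $\mathcal E$ satisfies
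\[
\mu(\mathcal E)\le\mu(\mathcal E\cap\mathcal G)+0.1\le\nu(\mathcal E)+\sqrt{0.02}+0.1\le\nu(\mathcal E)+1/4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:anti}]
For $|\theta|\le\pi$, put $\psi(\theta)=\min\{1,b^2\theta^2\}$. If $Y\in\{0,\dots,b\}$ has characteristic function $\varphi$ and $Y'$ is an independent copy, then
\[
1-|\varphi(\theta)|^2=\E\big[1-\cos(\theta(Y-Y'))\big],
\]
and the integrand lies in $[0,2\psi(\theta)]$. For uniform $Y$ we have $|\varphi(\theta)|=\big|\frac{\sin((b+1)\theta/2)}{(b+1)\sin(\theta/2)}\big|$, so the expectation is at least $c\,\psi(\theta)$ for an absolute constant $c>0$. If $Y$ is within distance $\eta=c/8$ of uniform, the expectation is still at least $c\,\psi(\theta)/2$. By Fourier inversion,
\[
\Pr\Big[\sum_iY_i=j\Big]\le\frac1{2\pi}\int_{-\pi}^{\pi}e^{-ct\psi(\theta)/4}\,d\theta\le O\Big(\frac1{b\sqrt t}\Big)+e^{-ct/4}.\qedhere
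\]
\end{proof}

\end{document}
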